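\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{An algorithm for estimating the distance to matrices with prescribed eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an $n$-by-$n$ complex matrix with $\|A\|\le1$. If a matrix within distance $\varepsilon$ of $A$ has characteristic polynomial $p$, then
\[
|p(\lambda)-\det(\lambda I-A)|\le\prod_{i=1}^n\bigl(\sigma_i(\lambda I-A)+\varepsilon\bigr)-\prod_{i=1}^n\sigma_i(\lambda I-A),\qquad\lambda\in\C .
\]
We prove a converse: for $\varepsilon\le1/2$, every monic $p$ of degree $n$ that satisfies this inequality is the characteristic polynomial of a matrix within distance $O(n^4\sqrt\varepsilon\log(1/\varepsilon))$ of $A$. No assumption is made on eigenvalue gaps or Jordan structure, and the exponent $1/2$ is best possible. We give a randomized algorithm that estimates, to the same accuracy, the distance from $A$ to the matrices having any prescribed list of eigenvalues, repetitions allowed. It needs one eigendecomposition and one linear least squares problem. In particular, it estimates the distance to the nilpotent matrices, which the staircase algorithm can overestimate by a factor exponential in $n$. We apply it to the singular part of a bilinear or sesquilinear form.
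\end{abstract}

\section{Introduction}\label{s1}

Matrices in this paper are complex, and $n\ge2$. For an $n$-by-$n$ matrix $A$ we write $A^*$ for the conjugate transpose, $\adj A$ for the adjugate, $\sigma_1(A)\ge\dots\ge\sigma_n(A)$ for the singular values, $\|A\|=\sigma_1(A)$, and
\[
\chi_A(\lambda)=\det(\lambda I-A).
\]
The nilpotent Jordan block of size $k$ is $J_k$.

If $\mathcal P$ is a nonempty closed set of monic polynomials of degree $n$, we put
\[
\delta(A,\mathcal P):=\min\{\|E\|:\chi_{A+E}\in\mathcal P\}.
\]
When $\mathcal P$ consists of the multiples of a monic polynomial $q$ of degree $d\le n$, we write $\delta(A,q)$. This is the backward error of the roots of $q$, taken together, as eigenvalues of $A$. In particular, $\delta(A,\lambda^d)$ is the distance to the matrices whose singular Jordan blocks have total size at least $d$, and $\delta(A,\lambda^n)$ is the distance to the nilpotent matrices.

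Singular Jordan blocks can be split off by a sequence of rank decisions and unitary transformations. Such \emph{staircase} or \emph{regularization} algorithms were given by Kublanovskaya \cite{kub} for similarity (see also \cite{gw}), by Van Dooren \cite{doo} for matrix pencils, and by Horn and Sergeichuk \cite{hs} for bilinear and sesquilinear forms. Unitary transformations ensure that the structure found belongs to a nearby matrix. They do not ensure that the structure of a nearby matrix is found; see Edelman and Ma \cite{em}.

For example, let $n=2m$. Let the first $m$ superdiagonal entries of $A$ be $1$, let the other superdiagonal entries and the $(n,m+1)$ entry be $1/2$, and let all remaining entries be zero. The staircase algorithm removes $m$ null vectors and stops at one half of a permutation matrix. Every singular value that it meets is either $0$ or at least $1/2$. Nevertheless, $A$ becomes nilpotent if we put $-2^{-m}$ in position $(m,1)$ and $-2^{-m-1}$ in position $(n,1)$. To learn how large the singular part of an inexactly known matrix can be, one needs a different way to estimate $\delta(A,\lambda^d)$.

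We start from the known inequality \cite{ir}
\begin{equation}\label{det}
|\det(M+E)-\det M|\le\prod_{i=1}^n(\sigma_i(M)+\|E\|)-\prod_{i=1}^n\sigma_i(M),
\end{equation}
which follows by making $M$ diagonal and expanding in principal minors of $E$. For a monic $p$ of degree $n$, define the \emph{pointwise error} $\mu(A,p)$ to be the least $\varepsilon\ge0$ such that
\begin{equation}\label{test}
|p(\lambda)-\chi_A(\lambda)|\le\prod_{i=1}^n(\sigma_i(\lambda I-A)+\varepsilon)-\prod_{i=1}^n\sigma_i(\lambda I-A)\quad\text{for all }\lambda\in\C .
\end{equation}
By \eqref{det}, $\mu(A,p)\le\delta(A,p)$. We prove that if $\|A\|\le1$ and $0<\mu=\mu(A,p)\le1/2$, then
\begin{equation}\label{main}
\mu\le\delta(A,p)\le Cn^4\sqrt\mu\,\log(1/\mu),
\end{equation}
in which $C$ is an absolute constant. Since \eqref{test} is a convex condition on $p$, the characteristic polynomials of the matrices near $A$ form a convex set up to a square root in the distance.

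Section \ref{s2} presents an algorithm based on this fact and states the main theorems. In Section \ref{s3} we show how to attain a prescribed characteristic polynomial by changing one row and one column. Section \ref{s4} shows that the change is small in suitable random coordinates, and that the square root in \eqref{main} is necessary. In Section \ref{s5} we return to forms.

The study of these distances goes back to Wilkinson's problem of the nearest matrix with a multiple eigenvalue \cite{wil}. For a double eigenvalue, exact characterizations are due to Malyshev \cite{mal} and to Alam and Bora \cite{ab}. Lippert \cite{lip}, Mengi \cite{men}, and Kressner, Mengi, Naki\'c, and Truhar \cite{kmnt} treat $d$ eigenvalues by maximizing a singular value of a $dn$-by-$dn$ matrix over $d(d-1)/2$ complex parameters. The maximum is a lower bound, and it is proved to be exact under qualifications on the maximizer. Matrix polynomials are considered in \cite{db}, and \cite{np} is a recent survey. The simpler tests that use only the coefficients of $\chi_A$, or the norm of $A^n$, lose an $n$th root: if $A$ is $t$ times a cyclic permutation matrix, then $\chi_A=\lambda^n-t^n$ and $A^n=t^nI$, but $\delta(A,\lambda^n)\ge t$. We know of no earlier estimate, computable in polynomially many operations, that determines $\delta(A,q)$ for all $A$ and $q$ up to a power independent of $n$.

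Our results concern eigenvalues and algebraic multiplicities; they do not prescribe the sizes of the individual Jordan blocks. The algorithm certifies that a nearby matrix exists but does not construct it. Operation counts refer to exact arithmetic.

We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and $O(Y)$ denotes a matrix whose norm is $\lesssim Y$. A \emph{Gaussian matrix} has independent standard complex Gaussian entries, and a \emph{random unit vector} is uniformly distributed on the unit sphere of $\C^n$.

\section{The estimation algorithm}\label{s2}

The \emph{estimation algorithm} takes an $n$-by-$n$ matrix $A$ with $\|A\|\le1$, a set $\mathcal P$ as above, and a tolerance $\varepsilon>0$. It produces a number $\Delta$ in three steps.

\begin{description}
\item[Step 1] Choose independently an $n$-by-$n$ Gaussian matrix $G$ and random unit vectors $u$ and $v$. Let $S=[V\ u]$, in which the columns of $V$ are an orthonormal basis of $v^\perp$. Form
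\begin{equation}\label{step1}
A':=A+n\varepsilon G,\qquad S^{-1}A'S=\begin{bmatrix}A_1&b\\ c&a\end{bmatrix}\quad(a\text{ is a scalar}).
\end{equation}

\item[Step 2] Compute the eigenvalues $w_1,\dots,w_{n-1}$ of $A_1$ and the norms $\kappa_1,\dots,\kappa_{n-1}$ of its spectral projections. Let $\omega=\chi_{A_1}$. If the $w_j$ are distinct, each monic $p$ of degree $n$ has unique coordinates $\eta(p)=(\eta_0,\dots,\eta_{n-1})$ such that
\begin{equation}\label{eta}
\frac{p(\lambda)-\chi_{A'}(\lambda)}{\omega(\lambda)}=\eta_0+\sum_{j=1}^{n-1}\frac{\eta_j}{\lambda-w_j}.
\end{equation}

\item[Step 3] Minimize the Euclidean norm of $\eta(p)$ over $p\in\mathcal P$. With the minimizing coordinates, return
\begin{equation}\label{Delta}
\Delta:=n\varepsilon\|G\|_F+\frac{2}{|v^*u|}\Bigl(|\eta_0|+30\sum_{j=1}^{n-1}\sqrt{|\eta_j|(1+\log\kappa_j)}\Bigr),
\end{equation}
in which $\|G\|_F$ is the Frobenius norm.
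\end{description}

The $(n,n)$ entry of $S^{-1}\adj(\lambda I-A')S$ is $\omega(\lambda)$, so
\begin{equation}\label{omega}
(v^*u)\,\omega(\lambda)=v^*x(\lambda),\qquad x(\lambda):=\adj(\lambda I-A')\,u .
\end{equation}
The leading coefficient and the discriminant of $v^*x(\lambda)$ are real analytic functions of $(G,u,v)$ that do not vanish identically. Hence, with probability one, $S$ is nonsingular and the $w_j$ are distinct.

\begin{theorem}\label{t1}
Let $\|A\|\le1$ and $0<\varepsilon\le1/(300n^2)$, and let $\Delta$ be the output of the estimation algorithm.

\noindent(a) With probability one, $\delta(A,\mathcal P)\le\Delta$.

\noindent(b) Suppose that $\delta(A,\mathcal P)\le\varepsilon$, or merely that $\mu(A,p)\le\varepsilon$ for some $p\in\mathcal P$. Then, with probability at least $0.9$,
\[
\Delta\lesssim n^4\sqrt\varepsilon\,\log(1/\varepsilon).
\]
\end{theorem}

Thus a small output proves that $\delta(A,\mathcal P)$ is small. Large outputs in $k$ independent runs have probability at most $10^{-k}$ unless $\delta(A,\mathcal P)>\varepsilon$.

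Theorem \ref{t1} reduces every nearness problem that is defined by the eigenvalues to a Euclidean nearness problem for a single polynomial. If $\mathcal P$ consists of the multiples of $q$, then Step 3 asks for the minimum norm solution of the consistent linear system
\[
\eta_0\,\omega+\sum_{j=1}^{n-1}\eta_j\frac{\omega}{\lambda-w_j}\equiv-\chi_{A'}\pmod q .
\]
In this case the algorithm uses one eigendecomposition and $O(n^3)$ further operations. For Wilkinson's problem with an eigenvalue of multiplicity $d$ at an unspecified point $z$, one takes $q=(\lambda-z)^d$ and minimizes the resulting norm over the single variable $z$.

The following statement involves no random choices. It contains \eqref{main}.

\begin{theorem}\label{t2}
(a) Let $\|A\|\le1$ and $0<\varepsilon\le1/2$. If a monic polynomial $p$ of degree $n$ satisfies \eqref{test}, then there is a matrix $E$ such that
\[
\chi_{A+E}=p\qquad\text{and}\qquad\|E\|\lesssim n^4\sqrt\varepsilon\,\log(1/\varepsilon).
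\]

\noindent(b) For each $\alpha>1/2$ there is a matrix $A$ with $\|A\|=1$ such that $\delta(A,p)/\mu(A,p)^\alpha$ is unbounded as $p\to\chi_A$.
\end{theorem}

Part (a) is a local-to-global principle. Suppose that for each $\lambda$ separately there is an $E_\lambda$ with $\|E_\lambda\|\le\varepsilon$ and $\chi_{A+E_\lambda}(\lambda)=p(\lambda)$. Then \eqref{test} holds, so a single small perturbation works for all $\lambda$ at once.

\section{Bordered Matrices and Their Residues}\label{s3}

Throughout this section, $A_1$ is an $m$-by-$m$ matrix with distinct eigenvalues $w_1,\dots,w_m$. Choose right eigenvectors $x_j$ (columns) and left eigenvectors $y_j$ (rows) such that
\[
y_ix_j=\delta_{ij},\qquad\|y_j\|=1,\qquad\|x_j\|=\kappa_j\ge1 .
\]
A \emph{border} is a pair $z=(b,c)$ consisting of a column and a row; its norm is $\|z\|=(\|b\|^2+\|c\|^2)^{1/2}$. On the space of borders define
\[
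\beta_j=y_jb,\qquad\gamma_j=cx_j,\qquad\rho_j=\beta_j\gamma_j .
\]
We call the $\rho_j$ the \emph{residues} of the border, since
\begin{equation}\label{schur}
\det\begin{bmatrix}\lambda I-A_1&-b\\-c&\lambda-a\end{bmatrix}=\chi_{A_1}(\lambda)\Bigl(\lambda-a-\sum_{j=1}^m\frac{\rho_j}{\lambda-w_j}\Bigr).
\end{equation}

We want to change one residue by $\eta$, keep all the others, and move the border by about $\sqrt{|\eta|}$. If the $x_j$ are orthonormal, this is the uniform openness of multiplication; see \cite{bbs}. In general, changing only $\beta_j$ and $\gamma_j$ can move the border by a positive power of $\kappa_j$ times $\sqrt{|\eta|}$, and $\kappa_j$ can be of order $1/\varepsilon$ in our application. We must also use the freedom to rescale the other pairs $(\beta_i,\gamma_i)$ while preserving their products. These rescalings are the Gelfand--Zeitlin flows of Kostant and Wallach \cite{kw}. The property that we need is that the residues commute with respect to the canonical Poisson bracket on borders.

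\begin{lemma}\label{l3}
Fix $j$ and a border $z$. Let $\mathcal T$ be the common null space of the differentials $d\rho_i$, $i\ne j$, at $z$. Then
\[
|\beta_j(z)|\le\bigl\|d\beta_j|_{\mathcal T}\bigr\|\,\bigl\|d\rho_j|_{\mathcal T}\bigr\| .
\]
\end{lemma}

\begin{proof}
A linear functional on borders has the form $\ell(b,c)=\ell'b+c\ell''$, in which $\ell'$ is a row and $\ell''$ is a column. Put
\[
\{\ell_1,\ell_2\}:=\ell_1'\ell_2''-\ell_2'\ell_1'' .
\]
The Cauchy--Schwarz inequality gives $|\{\ell_1,\ell_2\}|\le\|\ell_1\|\|\ell_2\|$. We have $\{d\beta_i,d\gamma_k\}=\delta_{ik}$ and $\{d\beta_i,d\beta_k\}=\{d\gamma_i,d\gamma_k\}=0$. Since $d\rho_i=\gamma_i\,d\beta_i+\beta_i\,d\gamma_i$, it follows that
\[
\{d\rho_i,d\rho_k\}=0,\qquad\{d\beta_j,d\rho_i\}=\delta_{ij}\beta_j .
\]
Thus the bracket of $d\beta_j$ and $d\rho_j$ remains equal to $\beta_j$ if we add to each of them a linear combination of the $d\rho_i$, $i\ne j$. The least norm that can be obtained from a functional by such an addition is the norm of its restriction to $\mathcal T$.
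\end{proof}

\medskip Lemma \ref{l3} says that wherever $\rho_j$ can be changed only slowly, $\log|\beta_j|$ can be changed quickly. But $\log|\beta_j|$ is bounded above. The proof of the next lemma exploits this by a penalized minimization, as in Ekeland's principle \cite{eke}, and a second derivative test, as in Yau's gradient estimate \cite{yau}.

\begin{lemma}\label{l4}
For every border, every index $j$, and every $\eta\in\C$, there is a border within distance
\[
30\sqrt{|\eta|(1+\log\kappa_j)}
\]
whose $j$th residue is greater by $\eta$ and whose other residues are the same.
\end{lemma}

\begin{proof}
Assume that $\eta\ne0$, and write $h=\sqrt{|\eta|}$, $\kappa=\kappa_j$, and $\beta=\beta_j$. By compactness, the borders for which the assertion holds form a closed set, so we may assume that all residues of the given border are nonzero. The borders that share its residues $\rho_i$, $i\ne j$, then form a closed complex submanifold $Z$, whose tangent spaces are the spaces $\mathcal T$ of Lemma \ref{l3}. Let $f$ be the function $\rho_j$ minus its desired value. We seek a nearby zero of $f$ on $Z$.

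Step 1: If $|\gamma_j|\ge\kappa h$, add $\eta x_j/\gamma_j$ to $b$; this gives a zero of $f$ within distance $h$. Otherwise, add $\xi x_j$ to $b$, with $|\xi|=h/\kappa$ and with the argument of $\xi$ chosen so that $|\beta+\xi|\ge|\xi|$. This moves the border by $h$ to a point $z_0\in Z$ at which
\[
|\beta(z_0)|\ge h/\kappa,\qquad|f(z_0)|\le2h^2 .
\]
Put
\[
k_0=6+2\log\kappa,\qquad s=4h\sqrt{2k_0},\qquad\Omega=\{z\in Z:\|z-z_0\|\le2s\}.
\]
Since $2s\le28h\sqrt{1+\log\kappa}$, it suffices to show that $f$ vanishes somewhere in $\Omega$. Suppose that it does not.

Step 2: On $\Omega$ we have $|\beta/\beta(z_0)|\le1+2s\kappa/h\le29\kappa^2$, and hence
\[
k(z):=k_0-\log|\beta(z)/\beta(z_0)|\ge1 .
\]
Define
\[
H(z)=4\sqrt{|f(z)|\,k(z)},\qquad N(z)=\sqrt{\|z-z_0\|^2+s^2}.
\]
The function $H+N$ is continuous from the compact set $\Omega$ to $(0,\infty]$, so it attains its minimum at some $z_1$. Its value at $z_0$ is at most $2s$. Therefore, at $z_1$,
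\[
\beta\ne0,\qquad0<H\le s\le N,\qquad\|z_1-z_0\|<2s .
\]
In particular, $H+N$ is smooth near $z_1$ and has a local minimum on $Z$ there.

Step 3: Let $\zeta\mapsto z(\zeta)$ be any holomorphic curve in $Z$ with $z(0)=z_1$ and $\|z'(0)\|=1$. Let $\partial$ and $\bar\partial$ denote differentiation with respect to $\zeta$ and $\bar\zeta$ along it at $\zeta=0$, and put
\[
\varphi=\partial f/f,\qquad\psi=\partial\beta/\beta .
\]
Since $\log|f|$ and $k$ are harmonic functions of $\zeta$,
\[
\partial\log H=\frac14\Bigl(\varphi-\frac\psi k\Bigr),\qquad\partial\bar\partial\log H=-\frac{|\psi|^2}{8k^2}.
\]
Moreover, $|\partial N|\le1/2$ and $\partial\bar\partial N\le1/(2N)\le1/(2H)$. The condition $\partial(H+N)=0$ gives
\begin{equation}\label{first}
|\partial\log H|\le\frac1{2H},\qquad\text{that is,}\qquad\Bigl|\varphi-\frac\psi k\Bigr|\le\frac2H .
\end{equation}
The condition $\partial\bar\partial(H+N)\ge0$ gives
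\[
0\le H\Bigl(|\partial\log H|^2-\frac{|\psi|^2}{8k^2}\Bigr)+\frac1{2H}\le\frac3{4H}-\frac{H|\psi|^2}{8k^2}.
\]
Thus $|\psi|\le\sqrt6\,k/H$, and then $|\varphi|\le(2+\sqrt6)/H$ by \eqref{first}. Both bounds hold for every unit tangent vector at $z_1$, so
\[
\bigl\|d\beta|_{\mathcal T}\bigr\|\,\bigl\|df|_{\mathcal T}\bigr\|\le(6+2\sqrt6)\frac{|\beta||f|k}{H^2}=\frac{6+2\sqrt6}{16}|\beta|<|\beta| .
\]
Since $df=d\rho_j$, this contradicts Lemma \ref{l3}.
\end{proof}

\begin{lemma}\label{l5}
In the notation of \eqref{step1}, suppose that the $w_j$ are distinct, and let $p$ have the coordinates \eqref{eta}. Then there is a matrix $E$, zero outside its last row and column, such that $S^{-1}A'S+E$ has characteristic polynomial $p$ and
\[
\|E\|\le|\eta_0|+30\sum_{j=1}^{n-1}\sqrt{|\eta_j|(1+\log\kappa_j)} .
\]
\end{lemma}

\begin{proof}
By \eqref{schur}, we must replace $a$ by $a-\eta_0$ and each $\rho_j$ by $\rho_j-\eta_j$. Apply Lemma \ref{l4} for $j=1,\dots,n-1$ in turn. The matrix $A_1$ is never changed, so neither are the $\kappa_j$.
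\end{proof}

\section{The Distance Estimate}\label{s4}

It remains to show that \eqref{test} makes the coordinates $\eta(p)$ small. Let $A$ and $\varepsilon$ be as in Theorem \ref{t1}, and put
\[
\tau=n\varepsilon,\qquad t=300\sqrt n\,\tau\le1,\qquad R=50\sqrt n,\qquad L=\log(1/\varepsilon).
\]
Notice that $L\ge1+\log n$. Let $\mathcal G$ be the event $\|\tau G\|\le t$. Applying \cite[Theorem II.13]{ds} to the real and imaginary parts of $G$ gives $\Ex\|G\|\le3\sqrt n$, so $\mathcal G$ has probability at least $0.99$.

If $y$ is a fixed unit vector and $u$ is a random unit vector, then $|y^*u|^2$ has the density $(n-1)(1-s)^{n-2}\le n$ on $0\le s\le1$. Hence, for $0<\theta\le1$,
\begin{equation}\label{sphere}
\Pr(|y^*u|^2<\theta)\le n\theta,\qquad\Ex\frac1{\max(|y^*u|^2,\theta)}\le n\Bigl(1+\log\frac1\theta\Bigr).
\end{equation}

Our first lemma concerns the vector $x(\lambda)$ in \eqref{omega} at a fixed point.

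\begin{lemma}\label{l6}
Suppose that $p$ satisfies \eqref{test}, and let $f=p-\chi_{A'}$. For each $\lambda$ with $|\lambda|<R$,
\[
\Ex\frac1{\|x(\lambda)\|^2}\le e\,\tau^{2-2n}\qquad\text{and}\qquad\Ex\Bigl(1_{\mathcal G}\frac{|f(\lambda)|^2}{\|x(\lambda)\|^2}\Bigr)\lesssim n^6\varepsilon^2L .
\]
\end{lemma}

\begin{proof}
Write $M=\lambda I-A$, $M'=M-\tau G$, $\sigma_i=\sigma_i(M)$, and $x=x(\lambda)$. Put
\[
W=\prod_{i<n}(\sigma_i^2+\tau^2)^{1/2},\qquad\theta=(\varepsilon/52)^2 .
\]
With probability one, $M'$ is nonsingular and $x=(\det M')M'^{-1}u$.

Step 1: Fix $u$, and let the columns of $U$ be an orthonormal basis of $u^\perp$. For each positive definite $Q$, Cramer's rule gives
\begin{equation}\label{cramer}
\det(U^*QU)=(\det Q)\,u^*Q^{-1}u .
\end{equation}
Taking $Q=M'M'^*$, we obtain
\[
\frac1{\|x\|^2}=\frac1{\det(U^*M'M'^*U)}=\pi^{1-n}\int_{\C^{n-1}}\exp(-\|M'^*Uz\|^2)\,dz .
\]
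The vector $M'^*Uz$ is Gaussian, with mean $M^*Uz$ and covariance $\tau^2\|z\|^2I_n$. The expectation of the integrand over $G$ is therefore
\[
(1+\tau^2\|z\|^2)^{-n}\exp\Bigl(-\frac{\|M^*Uz\|^2}{1+\tau^2\|z\|^2}\Bigr).
\]
The substitution $z'=z/\sqrt{1+\tau^2\|z\|^2}$ has real Jacobian $(1+\tau^2\|z\|^2)^{-n}$. Since $1\le\exp(1-\tau^2\|z'\|^2)$ on its range,
\begin{equation}\label{gauss}
\Ex_G\frac1{\|x\|^2}=\pi^{1-n}\int_{\tau\|z'\|<1}\exp(-\|M^*Uz'\|^2)\,dz'\le\frac e{\det(U^*QU)},
\end{equation}
in which now $Q=MM^*+\tau^2I$. This proves the first assertion.

Let $y$ be a unit left singular vector of $M$ for $\sigma_n$. Since $\|Q\|\le(R+2)^2\le\tau^2/\theta$, the identity \eqref{cramer} gives
\[
\det(U^*QU)=W^2(\sigma_n^2+\tau^2)\,u^*Q^{-1}u\ge W^2\max(|y^*u|^2,\theta).
\]
Averaging \eqref{gauss} over $u$ and using \eqref{sphere}, we find that
\begin{equation}\label{W}
\Ex\bigl(W^2/\|x\|^2\bigr)\lesssim nL .
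\end{equation}

Step 2: For every $h\ge0$,
\begin{equation}\label{mean}
\prod_{i\le n}(\sigma_i+h)-\prod_{i\le n}\sigma_i\le nh\prod_{i<n}(\sigma_i+h).
\end{equation}
Since $(\sigma_i+\varepsilon)^2\le(1+n^{-2})(\sigma_i^2+\tau^2)$, it follows from \eqref{test} that
\begin{equation}\label{pW}
|p(\lambda)-\det M|\le2\tau W .
\end{equation}
This inequality does not require $|\lambda|<R$.

Now suppose that $\mathcal G$ occurs. If $\sigma_n\ge nt$, then \eqref{det} and \eqref{mean} give $|\det M'-\det M|\le e\,ntW$. Thus $|f(\lambda)|\lesssim ntW$, and the second assertion follows from \eqref{W} because $n^3t^2\lesssim n^6\varepsilon^2$.

If $\sigma_n<nt$, then $|\det M|\le ntW$, so
\[
\frac{|f(\lambda)|}{\|x\|}\le\frac{|p(\lambda)|+|\det M'|}{\|x\|}\lesssim\frac{ntW}{\|x\|}+\frac1{\|M'^{-1}u\|}.
\]
The first term is handled as before. For the second, observe that $\sigma_n(M')\le2nt$ and $\|M'\|\le R+2$. If $y'$ is a unit left singular vector of $M'$ for $\sigma_n(M')$, then
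\[
\|M'^{-1}u\|^2\ge(2nt)^{-2}\max(|y'^*u|^2,\theta).
\]
The vector $u$ is independent of $M'$, so \eqref{sphere} shows that $\Ex(1_{\mathcal G}\|M'^{-1}u\|^{-2})\lesssim n^3t^2L$.
\end{proof}

\medskip To pass from fixed points $\lambda$ to the random points $w_j$, we read off residues from the area of a level set. The same device is used for eigenvalue condition numbers in \cite{bkms}.

\begin{lemma}\label{l7}
For almost every $(G,u)$ and for every polynomial $g$,
\[
\Ex_v\sum_{|w_j|<R}\Bigl|\frac{g(w_j)}{\omega'(w_j)}\Bigr|^2\le\frac n\pi\int_{|\lambda|<R}\frac{|g(\lambda)|^2}{\|x(\lambda)\|^2}\,d^2\lambda ,
\]
in which $d^2\lambda$ is area measure.
\end{lemma}

\begin{proof}
By \eqref{omega}, for almost every $v$ the function $g/(v^*x)$ has at most simple poles, with residues $r_j=g(w_j)/((v^*u)\omega'(w_j))$. Near a pole, the set on which its modulus exceeds $K$ is asymptotically a disc of radius $|r_j|/K$ as $K\to\infty$. Hence
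\[
\pi\sum_{|w_j|<R}|r_j|^2\le\liminf_{K\to\infty}K^2\operatorname{area}\{|\lambda|<R:\ |v^*x(\lambda)|<|g(\lambda)|/K\}.
\]
By \eqref{sphere}, a given $\lambda$ lies in this set with probability at most $n|g(\lambda)|^2/(K\|x(\lambda)\|)^2$. Now use Fatou's lemma, Tonelli's theorem, and $|v^*u|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(a) We have $\|S\|\le\sqrt2$. The two block rows of $S^{-1}$ are $V^*(I-uv^*/(v^*u))$ and $v^*/(v^*u)$, and each has norm $1/|v^*u|$. Thus
\[
\|S\|\|S^{-1}\|\le2/|v^*u| .
\]
Apply Lemma \ref{l5} to the polynomial chosen in Step 3. That polynomial belongs to $\mathcal P$ and is the characteristic polynomial of $A+\tau G+SES^{-1}$, which is within distance $\Delta$ of $A$.

(b) Fix $p\in\mathcal P$ satisfying \eqref{test}, and let $f=p-\chi_{A'}$; it does not depend on $v$. By \eqref{sphere}, $|v^*u|\ge1/(10\sqrt n)$ with probability at least $0.99$. If this event and $\mathcal G$ both occur, then $\|A_1\|\le40\sqrt n$, so $|w_j|<R$ for all $j$.

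Apply Lemma \ref{l7} with $g=f$ and with $g=1$, and then use Lemma \ref{l6} and Markov's inequality. With probability at least $0.96$, the two preceding events occur and
\begin{equation}\label{sums}
\sum_{j}\Bigl|\frac{f(w_j)}{\omega'(w_j)}\Bigr|^2\lesssim n^8\varepsilon^2L,\qquad\sum_j\frac1{|\omega'(w_j)|^2}\lesssim n^2\tau^{2-2n}.
\end{equation}
Assume that all of this holds.

For $j\ge1$, the $j$th coordinate of $p$ is $f(w_j)/\omega'(w_j)$. The zeroth coordinate is the coefficient of $\lambda^{n-1}$ in $f$. Letting $\lambda\to\infty$ in \eqref{pW} shows that its modulus is at most $2\tau+\tau|\tr G|\le2\tau+nt$. Thus $\eta(p)$, and hence also the minimizer $\eta$ in Step 3, has norm $\lesssim n^4\varepsilon\sqrt L$. By H\"older's inequality,
\[
\sum_{j\ge1}\sqrt{|\eta_j|}\le n^{3/4}\|\eta\|^{1/2}\lesssim n^{11/4}\sqrt\varepsilon\,L^{1/4}.
\]
The $j$th spectral projection of $A_1$ is $\adj(w_jI-A_1)/\omega'(w_j)$, so \eqref{sums} gives
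\[
\kappa_j\lesssim(2R)^{n-2}\,n\,\tau^{1-n},\qquad\text{and hence}\qquad1+\log\kappa_j\lesssim nL .
\]
Substituting in \eqref{Delta} and using $\sqrt\varepsilon\le1/n$, we obtain
\[
\Delta\lesssim n^2\varepsilon+\sqrt n\,\bigl(n^4\varepsilon\sqrt L+n^{13/4}\sqrt\varepsilon\,L^{3/4}\bigr)\lesssim n^4\sqrt\varepsilon\,L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a) If $\varepsilon\le1/(300n^2)$, apply both parts of Theorem \ref{t1} with $\mathcal P=\{p\}$. Suppose that $\varepsilon$ is larger. For $|\lambda|>1+2n\varepsilon$, the right side of \eqref{test} is at most $(\sqrt e-1)|\chi_A(\lambda)|$, so $p(\lambda)\ne0$. The diagonal matrix of the roots of $p$ is therefore within distance $2+2n\varepsilon\lesssim n^4\sqrt\varepsilon\log(1/\varepsilon)$ of $A$.

(b) Choose $m\ge2$ such that $\alpha>(m+1)/(2m)$. For $0<h<1$, let
\[
A=J_m\oplus J_m,\qquad p=\lambda^{2m}+h^{m+1}\lambda^{m-1},\qquad\varepsilon=h^m .
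\]
Let $\sigma$ be the least singular value of $\lambda I-J_m$, and let $\Pi$ be the product of the others. Then $\sigma\Pi=|\lambda|^m$, and $\Pi=\|\adj(\lambda I-J_m)\|\ge1$ because this adjugate has an entry equal to $1$. The right side of \eqref{test} is at least
\[
\Pi^2\bigl((\sigma+\varepsilon)^2-\sigma^2\bigr)\ge h^m(|\lambda|^m+h^m)\ge h^{m+1}|\lambda|^{m-1}.
\]
Hence $\mu(A,p)\le h^m$.

The part of $\chi_{A+E}$ that is linear in $E$ is $-\tr(\adj(\lambda I-A)E)$, which is divisible by $\lambda^m$. The coefficient of $\lambda^{m-1}$ in $\chi_{A+E}$ is therefore a polynomial in the entries of $E$ with no constant or linear term. It follows that $\delta(A,p)\ge c_mh^{(m+1)/2}$ for some $c_m>0$, so $\delta(A,p)/\mu(A,p)^\alpha\to\infty$ as $h\to0$.
\end{proof}

\section{The Singular Part of a Selfadjoint Pencil}\label{s5}

Let $A^\star$ denote either $A^T$ or $A^*$, with the same choice throughout. By \cite[Theorems 1, 6, and 7]{hs}, each square matrix $A$ can be brought by a transformation $S^\star AS$, with $S$ nonsingular, to the form
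\[
B\oplus J_{n_1}\oplus\dots\oplus J_{n_k},\qquad B\text{ nonsingular}.
\]
The sum of Jordan blocks is unique up to order and is called the \emph{singular part} of the form $A$. In the pencil $P(\lambda)=A+\lambda A^\star$, a block of odd size gives a summand with zero determinant, and $J_{2\ell}$ gives a summand that is strictly equivalent to $(J_\ell+\lambda I)\oplus(I+\lambda J_\ell)$. Consequently, if $\det P$ is not identically zero, then the size of the singular part is twice the multiplicity of $0$ as a root of $\det P$.

For $1\le d\le n/2$, let $\delta^\star_d(A)$ be the distance from $A$ to the set of matrices whose singular part has size at least $2d$. The next theorem reduces this distance to one that we can estimate. Its hypothesis is that some circle separates the eigenvalues of $P$ near $0$ from their partners near $\infty$; nothing is assumed about the structure inside the circle.

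\begin{theorem}\label{t8}
There is an absolute constant $c_0>0$ with the following property. Let $\|A\|\le1$ and $0<\gamma\le r\le1$, and suppose that $\sigma_n(P(\lambda))\ge\gamma$ whenever $|\lambda|=r$. Let $D=P(r)^{-1}A$ and $\delta=\delta(D,\lambda^d)$.

\noindent(a) If $\delta^\star_d(A)\le c_0\gamma$, then $\delta\lesssim\gamma^{-2}\delta^\star_d(A)$.

\noindent(b) If $\delta\le c_0\gamma^4$, then $\delta^\star_d(A)\lesssim\gamma^{-3}\delta$.
\end{theorem}

Since $\|\gamma D\|\le1$, the estimation algorithm applies to $\gamma D$ with $q=\lambda^d$. Thus small values of $\delta^\star_d(A)$ are determined up to a square root, a logarithm, and fixed powers of $n$ and $1/\gamma$.

\begin{proof}
We have
\begin{equation}\label{pencil}
P(\lambda)=P(r)\Bigl(\frac\lambda rI+\Bigl(1-\frac\lambda r\Bigr)D\Bigr),
\end{equation}
so $0$ has the same multiplicity as a root of $\det P$ and of $\chi_D$. If $\|F\|\le\gamma/4$, then the pencil $P_F$ of $A+F$ satisfies $\sigma_n(P_F(r))\ge\gamma/2$. For such $F$, the singular part of $A+F$ has size at least $2d$ if and only if $\lambda^d$ divides $\det P_F$.

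(a) Apply \eqref{pencil} to $A+F$, and use
\[
\|P_F(r)^{-1}(A+F)-D\|\lesssim\gamma^{-2}\|F\| .
\]

(b) There are an $E$ with $\|E\|=\delta$, an $n$-by-$d$ matrix $X$ with orthonormal columns, and a nilpotent $N$ such that $(D+E)X=XN$. Let $\hat P$ be the pencil obtained by replacing $D$ with $D+E$ in \eqref{pencil}. Its coefficients differ from those of $P$ by at most $h:=2\delta/\gamma$. If the columns of $Y$ are an orthonormal basis of the range of $P(r)X$, then
\[
\hat P(\lambda)X=YK(\lambda),\qquad K(\lambda)=K_0+\lambda K_1,
\]
and $\det K(\lambda)$ is a nonzero multiple of $\lambda^d$. In particular, $K_1$ is nonsingular. For small $c_0$ we have $\|K_1\|\le2$, and $\|K(\lambda)^{-1}\|\le2/\gamma$ on $|\lambda|=r$. By the maximum principle in $|\lambda|\ge r$, the latter bound also holds on the unit circle. The pencil
\[
K^\sharp(\lambda):=K_1^\star+\lambda K_0^\star
\]
has a nonzero constant determinant, and its inverse obeys the same bound on the unit circle.

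Let $\Gamma=X^\star Y$. Then $X^\star AX=\Gamma K_0+O(h)$ and $X^\star A^\star X=\Gamma K_1+O(h)$. The left sides are interchanged by $\star$, so $\Gamma K(\lambda)=K^\sharp(\lambda)\Gamma^\star+O(h)$ on the unit circle. Therefore
\[
K^\sharp(\lambda)^{-1}\Gamma=\Gamma^\star K(\lambda)^{-1}+O(h/\gamma^2),\qquad|\lambda|=1 .
\]
Integrate around the circle. The left side is a polynomial, and the integral of $K(\lambda)^{-1}$ is $2\pi iK_1^{-1}$. Hence $\|\Gamma\|\lesssim h/\gamma^2$.

Put $Z=(X^\star)^*$ and $Y'=Y-Z\Gamma$, so that $X^\star Z=I$ and $X^\star Y'=0$. The matrices
\[
F_0=Y'K_0-AX,\qquad F_1=(Y'K_1)^\star-X^\star A
\]
are $O(h/\gamma^2)$, and $X^\star F_0=-X^\star AX=F_1X$. Let
\[
F=F_0X^*+ZF_1(I-XX^*).
\]
Then $FX=F_0$ and $X^\star F=F_1$, that is, $P_F(\lambda)X=Y'K(\lambda)$. It follows that $\det K$, and hence $\lambda^d$, divides $\det P_F$. Finally, $\|F\|\lesssim\delta/\gamma^3$, so $\|F\|\le\gamma/4$ if $c_0$ is small enough.
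\end{proof}

\end{document}
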